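\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\So}{\Sigma^{\circ}}
\newcommand{\tg}{\widetilde{\gamma}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[2]{\medskip\noindent\textsc{Step #1.} \textit{#2}}

\begin{document}

\title[bLobs with aspherical pages]{Bordered Legendrian open books with aspherical pages and overtwisted contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

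\begin{abstract}
Huang proved that a contact 5-manifold containing a bordered Legendrian open book (bLob) is overtwisted, and asked about higher dimensions. We prove that a contact 7-manifold is overtwisted if it contains a bLob whose page is orientable and has trivial second homotopy group. In every higher dimension we prove the same for convex cocompact, nonpositively curved pages with left-orderable fundamental group. A bLob with an arbitrary aspherical page implies overtwistedness after stabilization. No assumption is made on the monodromy.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Overtwisted contact structures are classified by homotopy theory. This was proved by Y.~Eliashberg \cite{Eli89} in dimension 3 and by M.~Borman, Eliashberg and E.~Murphy \cite{BEM15} in general. Above dimension 3 the overtwisted disk is difficult to find directly, so one would like to recognize overtwistedness from simpler submanifolds. R.~Casals, Murphy and F.~Presas \cite{CMP19} gave several such criteria, building on \cite{Mur12,MNPS13}. See \cite{dPN26} for recent quantitative versions.

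The classical overtwisted disk is a family of Legendrian arcs rotating about a point and ending on a Legendrian circle. Its direct analogue in dimension $2n+1$ is the \emph{bordered Legendrian open book}, or \emph{bLob}, of P.~Massot, K.~Niederkr\"uger and C.~Wendl \cite{MNW13}. Here the arc is replaced by any compact $n$-manifold $\Sigma$ with disconnected boundary, called the page, and the family of pages may have monodromy. The \emph{plastikstufe} of \cite{Nie06} is the case $\Sigma=W\times[0,1]$ with trivial monodromy. These objects were introduced as obstructions to symplectic filling, and the basic question about them is whether they also imply flexibility. In dimension 5 the answer is due to Y.~Huang.

\begin{theorem}[\cite{Hua16}]\label{thm:huang}
Every contact 5-manifold that contains a bLob is overtwisted.
\end{theorem}

Huang asks what happens in higher dimensions. There his paper considers only pages of the form $W\times[0,1]$ and $W\times F$, with $W$ closed and $F$ a surface. Our first result treats the next dimension with no product structure on the page.

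\begin{theorem}\label{thm:seven}
Suppose that a contact 7-manifold contains a bLob whose page $\Sigma$ is orientable and has $\pi_2(\Sigma)=0$. Then it is overtwisted.
\end{theorem}

Thus the page may be any compact orientable irreducible 3-manifold with disconnected boundary, for instance the exterior of any non-split link with at least two components. Nothing is assumed about the monodromy, or about the way the bLob sits in the ambient manifold.

Theorem~\ref{thm:seven} follows from a result valid in all dimensions. Call a compact manifold with boundary \emph{convex cocompact and nonpositively curved} if its interior has a complete metric of nonpositive sectional curvature whose injectivity radius tends to infinity in every end.

\begin{theorem}\label{thm:main}
Suppose that a contact manifold of dimension $2n+1\geq7$ contains a bLob whose page is convex cocompact and nonpositively curved, with left-orderable fundamental group. Then it is overtwisted.
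\end{theorem}

After stabilization, both the metric and the order can be dropped.

\begin{theorem}\label{thm:stable}
Suppose that $(M,\ker\alpha)$ has dimension $2n+1\geq7$ and contains a bLob with aspherical page. Then $(M\times T^*\RR^{n+4},\ker(\alpha-p\,dq))$ is overtwisted.
\end{theorem}

These theorems do not settle Huang's question for every page. We prove nothing about pages that are not aspherical, and we do not know whether the stabilization in Theorem~\ref{thm:stable} can always be removed.

The general strategy, which is to wind a slowly varying Legendrian sphere many times around a thin neighborhood of the bLob, is taken from \cite{Hua16}. That paper credits related ideas to Casals, and the use of an overtwisted disk to destabilize an unknot goes back to \cite{MNPS13}. We use none of the theorems of \cite{Hua16}. In particular we do not use its statement on general plastikstufes, for which the final unknotting isotopy is omitted in \cite[Section 7]{Hua16}. In our argument this isotopy is the main difficulty, and it is where all hypotheses on the page enter. The separation of the sheets of a covering by an order on the deck group is due to F.~T.~Farrell \cite{Far76}.

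Section~\ref{sec:outline} sketches the proof, and Section~\ref{sec:prelim} recalls loose Legendrians and sets up a model neighborhood of a bLob. Section~\ref{sec:criterion} reduces overtwistedness to an isotopy problem in the 1-jet space of the page. Theorems~\ref{thm:main} and~\ref{thm:stable} are proved in Sections~\ref{sec:main} and~\ref{sec:stable}. Section~\ref{sec:examples} gives examples and deduces Theorem~\ref{thm:seven}.

\section{Outline of the argument}\label{sec:outline}

By \cite{CMP19} we must show that the standard Legendrian unknot is loose.

\smallskip
\textsc{Step 1.} Cut the bLob along a page. Away from the binding and the boundary, its neighborhood becomes the part of $J^1\Sigma$ where the height lies between $-1$ and $1$ and the slope is small. Consider a Legendrian sphere there whose top and bottom almost reach the two sides of the cut, along an arc that runs into the binding. After regluing, these two sheets form a thin kink, and the sphere is loose. So we need an \emph{unknot} of nearly full height and small slope.

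\smallskip
\textsc{Step 2.} Such a sphere has to be very wide. We take a flying saucer over a large convex ball in the universal cover of the page and project it to $J^1\Sigma$. Letting the ball grow gives a regular homotopy that starts at the unknot. Its only self-intersections occur where the rim of the saucer meets a translate of itself. For a given deck transformation these points sweep out a hypersurface, which we call a \emph{wall}.

\smallskip
\textsc{Step 3.} We perturb the height of the saucer by a small function. It is not enough to put one rim above the other. We need the two rims to have equal heights and different tilts at the point where they first touch. On the wall, the locus of equal heights must then run out to infinity without any further change of topology. An order on the fundamental group first stacks the sheets. Then, on each wall, we raise the lower sheet above the upper one along a thin ray. These rays have to cross other walls. Taking the deck transformations in order, we route them so that every such crossing is harmless.

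\smallskip
\textsc{Step 4.} After stabilization the sheets can instead be separated by their slopes in the new directions, and only the contractibility of the universal cover is needed.

\section{Loose Legendrians and bordered Legendrian open books}\label{sec:prelim}

Throughout, $M$ is a cooriented contact manifold of dimension $2n+1\geq7$.

\subsection{Loose charts and flying saucers}
A \emph{kink} is a Legendrian arc in $(\RR^3,dZ-\eta\,dx)$ whose front has one cusp and one transverse double point, and which has exactly one Reeb chord. The length of this chord is its \emph{action}. Let $\kappa$ be a kink properly embedded in an open box $\mathcal B\subset\RR^3$, and let $V_C=\{|q|<C,\ |p|<C\}\subset T^*\RR^{n-1}$. The pair
\[
(\mathcal B\times V_C,\ \kappa\times\{p=0\})
\]
is a \emph{loose chart} if the action of $\kappa$ is less than $2C^2$. A connected Legendrian is \emph{loose} if it meets some open set in a loose chart \cite{Mur12,MNPS13,CMP19}. The constant will not matter, since we shall keep $C$ fixed and let the action tend to zero.

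\begin{theorem}[\cite{CMP19}]\label{thm:CMP}
If the standard Legendrian unknot in $M$ is loose, then $M$ is overtwisted.
\end{theorem}

We write points of $J^1Q$ as $(x,P,u)$, with contact form $du-P\,dx$. Let $\phi$ be a function on $Q$ with regular value $0$ such that $\{\phi\geq0\}$ is a closed ball, and let $v$ be any function. The \emph{saucer} $K(\phi,v)$ is the Legendrian sphere
\begin{equation}\label{eq:saucer}
\sigma^2=\phi(x),\qquad u=\sigma^3+v(x),\qquad P=\tfrac32\,\sigma\,d\phi+dv .
\end{equation}
Its front is $u=v\pm\phi^{3/2}$. Scaling down $(P,u)$ and then shrinking the ball shows that it is the standard unknot.

\subsection{A model neighborhood}\label{subsec:model}
A \emph{bLob} \cite{MNW13} is a compact connected submanifold $N^{n+1}\subset M$ with nonempty Legendrian boundary, together with the following data. There is a nonempty closed submanifold $B$ of codimension 2 in the interior of $N$, the binding. There is a fibration $\theta\colon N\setminus B\to S^1$ which is an angular coordinate near $B$ and whose fibers are transverse to $\p N$. Away from $B\cup\p N$, the contact structure meets $TN$ exactly in the tangent spaces of the fibers. The closure $\Sigma$ of a fiber is the page. We write $\p\Sigma=B\sqcup B'$, denote the interior by $\So$, and take $S^1=\RR/2\ZZ$.

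Choose collar coordinates $\rho\in[0,1)$ at $B$ and $s\in[0,1)$ at $B'$. We may assume that the monodromy $\varphi$ is the identity on the first collar, and that on the second it is a diffeomorphism of $B'$ times the identity. Along $B\cup\p N$ the space $TN$ lies in the contact hyperplane and is too large to be isotropic. Hence, up to a nowhere vanishing factor, the contact form restricts to $\rho^2d\theta$ near $B$ and to $s\,d\theta$ near $\p N$.

Consider the contact manifolds
\begin{align*}
U_0&=J^1\So\big/\,(x,P,u+2)\sim(\varphi_*(x,P),u), && du-P\,dx,\\
U_B&=\{\rho<1\}\subset\RR^3\times T^*B, && dz+\rho^2d\theta-p\,dq,\\
U_{B'}&=\{s<1\}\subset(\RR^3\times T^*B')/\!\sim, && dz+s\,d\theta-p\,dq.
\end{align*}
In $U_B$ the coordinates $(\rho,\pi\theta,z)$ are cylindrical. In $U_{B'}$ the coordinates $(s,\theta,z)$ are linear, and $\theta+2$ is identified with $\theta$ by means of $\varphi$. On the two collars put $G=\rho^2$ and $G=s$ respectively, and set
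\[
y=-\log G,\qquad P=P_y\,dy+P_q .
\]
The formulas
\begin{equation}\label{eq:glue}
z=GP_y,\qquad \theta=u-P_y,\qquad p=GP_q
\end{equation}
give $dz+G\,d\theta-p\,dq=G(du-P\,dx)$. They glue the three pieces into a contact manifold $U$, in which the closure of $\{P=0\}$ is a copy of $N$ with the same singular Legendrian foliation. This foliation determines the germ of the contact structure along $N$; see \cite[Theorem I.1.3]{Nie13} or \cite[Theorem 1.4]{Hua15}. We therefore identify a neighborhood $\mathcal N$ of $N$ in $U$ with an open subset of $M$.

\section{Exposed unknots imply overtwistedness}\label{sec:criterion}

In this section the page is arbitrary. Let $\gamma\colon[0,\infty)\to\So$ be a properly embedded ray which eventually lies in the collar of $B$.

\begin{definition}\label{def:exposed}
A closed Legendrian $K\subset\{|u|\leq1\}\subset J^1\So$ is \emph{exposed along $\gamma$ with length $\ell$} if there are
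\begin{itemize}
\item tubular coordinates $(t,q)\in[0,\infty)\times D$ with $\gamma(t)=(t,0)$, where $D$ is an $(n-1)$-disk,
\item a nonincreasing function $\phi(t)$ that equals $1$ on $[0,\ell+1]$ and has one zero, which is transverse, and
\item a number $d\in(0,\frac12)$,
\end{itemize}
such that the part of $K$ over the tube is $K'\sqcup K''$, where $K'$ has front $u=\pm\phi(t)^{3/2}$ and $K''\subset\{|u|\leq1-d,\ t<\ell\}$.
\end{definition}

Fix a Riemannian metric on $\So$. For a compact set $\Sigma_0\subset\So$ and $\epsilon>0$ put
\[
\mathcal T=\{(x,P,u)\in J^1\So:\ |u|\leq1,\text{ and }|P|<\epsilon\text{ if }x\in\Sigma_0\}.
\]

\begin{prop}\label{prop:criterion}
Given $N\subset M$ and $\gamma$, there are $\Sigma_0$ and $\epsilon$ with the following property. Suppose that $K$ is exposed along $\gamma$ with length $\ell$, where $\gamma([\ell,\infty))\cap\Sigma_0=\emptyset$, and that $K$ is Legendrian isotopic within $\mathcal T$ to a saucer in $J^1\So$. Then $M$ is overtwisted.
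\end{prop}

We first record what happens to a cusp near the binding. On $(\RR^3,dz+\rho^2d\theta)$ put
\begin{equation}\label{eq:cart}
x_1=\rho\cos\pi\theta,\quad x_2=\rho\sin\pi\theta,\quad Z=z+\frac{x_1x_2}{\pi},\quad \eta=\frac{2x_2}{\pi}.
\end{equation}
The contact form is then $dZ-\eta\,dx_1$. Let $\phi$ be a nondecreasing function of $\rho$ that equals $1$ for large $\rho$ and has one zero $\rho_0>0$, which is transverse. For $0<\beta<1$, let $A_\beta\subset\RR^3$ be the Legendrian arc that corresponds under \eqref{eq:glue} to the front $u=\pm\beta\phi^{3/2}$. Its ends are the rays $\{z=0,\ \theta=\pm\beta\}$.

\begin{lemma}\label{lem:cusp}
There is a compactly supported Legendrian isotopy from $A_\beta$ to an arc on which $x_2$ is a global coordinate and $x_1=\cot(\pi\beta)\,m(x_2)$. Here $m$ is an even function whose only critical point is a nondegenerate minimum.
\end{lemma}

\begin{proof}
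Choose such an $m$ with $m(t)=|t|$ for $|t|\geq1$ and $\int_0^1m=\frac12$. Then $\mu(t)=\int_0^t(m(\tau)-\tau m'(\tau))\,d\tau$ vanishes for $|t|\geq1$. The maps
\[
\Phi_c(x_1,x_2,z)=\big(x_1+c\,m(x_2),\ x_2,\ z-c\,\mu(x_2)/\pi\big)
\]
preserve the contact form. For $c=\cot\pi\beta$, the arc $\Phi_c^{-1}(A_\beta)$ agrees with the $x_2$-axis outside a compact set. Its compactly supported isotopy class is therefore independent of $\beta$. It suffices to show, for small $\beta$, that $A_\beta$ is isotopic to the image of the $x_2$-axis under $\Phi_c$.

The front of that image in the $(x_1,Z)$-plane consists of two graphs that meet only at a cusp. Any two such arcs with the same ends are isotopic, so we check that $A_\beta$ has such a front. Parametrize it by $\rho=\rho_0+\varsigma^2$. Then $u=\beta\varsigma^3e(\varsigma^2)$ with $e>0$. On the compact part where $A_\beta$ is not a ray, we have
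\[
x_1=\rho+O(\beta^2),\qquad Z=\rho^2u+O(\beta^3)
\]
in the $C^\infty$ topology. The function $x_1$ is even in $\varsigma$, so it has a single critical point, which is nondegenerate. The function $Z$ is odd, and it is divisible by $\varsigma^3$ because $dZ=\eta\,dx_1$. Hence $Z/\varsigma^3>0$ for small $\beta$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
We transplant the isotopy to $\mathcal N$ and find a loose chart for the image of $K$.

\step{1}{The monodromy and the choice of $\Sigma_0$ and $\epsilon$.}
We may take the collar of $B'$ disjoint from $\gamma$. A fixed compactly supported diffeomorphism of $\So$ changes $|P|$ by a bounded factor, so we are free to apply one to $\gamma$ and $K$. By dragging $\gamma(0)$ along an arc, we arrange that $\gamma$ meets the collar of $B'$ exactly in a segment $\{q_0\}\times\{0<y\leq5\}$.

Let $h_\nu$, $\nu\in[0,1]$, be a compactly supported isotopy that slides $\gamma$ along itself into the collar of $B$, and put $\psi_\nu=\varphi^{-1}h_\nu^{-1}\varphi h_\nu$. Since $\varphi$ is the identity on that collar,
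\begin{equation}\label{eq:fix}
\varphi\circ\psi_1=\mathrm{id}\quad\text{near }\gamma .
\end{equation}
Let $\nu(u)$ equal $0$ for $u\leq0$ and $1$ for $u\geq\frac12$. The diffeomorphism $(x,u)\mapsto(\psi_{\nu(u)}(x),u)$ acts on contact elements. It induces a contact embedding $\Psi$, defined where $P$ is small or $x$ is outside the support of $\psi_\nu$. The map $\Psi$ preserves the function $u$ and the set $\{P=0\}$.

Let $\Sigma_0$ be a compact set whose interior contains the support of $\psi_\nu$ and the complement of $\{y>2\}$. For some $\epsilon_0>0$, the neighborhood $\mathcal N$ contains the sets $\{|z|,|p|<\epsilon_0,\ G>-\epsilon_0\}$ in $U_B$ and $U_{B'}$. Choose $\epsilon$ so small that $\Psi$ is defined on $\mathcal T$ and sends the part of $\mathcal T$ over $\Sigma_0$ into a compact subset of $\mathcal N$, with $|z|,|p|\ll\epsilon_0$ over the collars.

\step{2}{Straightening near the binding.}
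Now let $K$ be given. Extend its isotopy within $\mathcal T$ so that it ends in arbitrarily small saucers near a point of the zero section. The trace of the isotopy is relatively compact.

Choose $y_*$ larger than all values of $y$ on the projection of $K$ and on $\Sigma_0$. After the first point where $\gamma$ reaches $y=y_*$ in the collar of $B$, replace $\gamma$ by a line of the collar, smoothing the corner. Choose the tube to be a product along this line. Next apply to the whole isotopy a diffeomorphism, supported in the part $t>\ell$ of the tube, that moves the interval where $0\leq\phi<1$ into this product part. We take the tube thin enough for the support to miss $\Sigma_0$. The isotopy stays in $\mathcal T$, and $K$ stays exposed after shrinking $D$.

\step{3}{Transplanting to $M$.}
Let $\mu\colon\So\to[1,5]$ equal $1$ outside the part $y>3$ of the collar of $B'$. On that part let it be a function of $y$, with $\mu'>0$ on $(3,4)$ and $\mu=5$ for $y\geq4$. Let $a>0$ be small. Apply to the isotopy first $\Psi$, and then the contactomorphism of $J^1\So$ induced by $u\mapsto(1-a\mu)u$. The result lies in $\{|u|<1\}$, which embeds in $U_0$.

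Then stretch the collars by $y\mapsto f(y)$, where $f'\geq1$ and $f(y)=y$ for $y\leq1$. By \eqref{eq:glue} this multiplies $z$ and $p$ by factors at most $1$. If $f(2)$ is large, it makes them as small as we like on the part of the trace that lay over $\{y\geq2\}$. So the whole isotopy now lies in $\mathcal N$. In the collar of $B$ we choose $f$ independently of $a$. In the collar of $B'$ we require $f'=\Lambda$ wherever $f\geq2$, where $\Lambda$ is chosen large after $a$.

We keep the names $K$, $K'$, $K''$ for the images. Thus $K$ is a standard unknot in $M$.

Let $\tau\in[-1,1]$ represent $u+1$ modulo $2$, and similarly let $\vartheta=\theta+1$. We use the sheet of $J^1\So$ around $u=-1$ as a chart for $U_0$. By \eqref{eq:fix}, the top and the bottom of $K'$ lie over the same tube in this chart. Away from the cusp they are the graphs $\tau=\pm a\mu$, where $\mu$ has been transported by the stretching. Every other point of $K$ over the tube has $|\tau|\geq d$. Moreover, every point of $K$ that came from $\{y\geq4\}$ in the collar of $B'$ has $|\tau|\geq5a$. Finally, for $\Lambda$ large,
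\begin{equation}\label{eq:angle}
|\vartheta-\tau|=|P_y|<a/10\qquad\text{on }K\cap\{s\leq e^{-2}\}.
\end{equation}

\step{4}{A Darboux chart along the tube.}
Complete the tube to an embedding $[0,L]\times D\to\Sigma$ from $B$ to $B'$, with coordinates $(x,q)$, which is a product in the collars near its two ends. We take $x=\rho$ near $0$, and $x=L-s$ where $s\leq e^{-2}$. Choose $F(x)$, positive on $(0,L)$ and equal to $\rho^2$ and to $s$ on these two regions, with $|F'|\leq1$ and with a single critical point in $(0,L)$, which is nondegenerate.

Setting $Z=F\tau$ gives Darboux coordinates $(x,\eta,Z,q,p)$ over $0<x<L$, with contact form $dZ-\eta\,dx-p\,dq$. Near $B'$ they are
\[
Z=z+s\vartheta,\qquad\eta=-\vartheta,
\]
so they extend across $x=L$. Near $B$ they are $(x,\eta,Z)=(\rho,2\rho\vartheta,z+\rho^2\vartheta)$. There we also have the coordinates \eqref{eq:cart}, with $\vartheta$ in place of $\theta$. These two systems are strict Darboux coordinates on $\RR^3$, and they agree on the ray $\{z=\vartheta=0\}$. By the relative Legendrian neighborhood theorem we can pass from one to the other over an interval of small values of $x$, over which $K''$ has no points.

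We obtain a chart on a neighborhood of the Legendrian disk $[-C,L+C]\times\{|q|\leq C\}$, which contains $\{|p|\leq C\}$ in the fibers, for some $C>0$. The chart and $C$ do not depend on $a$ or $\Lambda$. The sheets $\tau=\pm a$ become $Z=\pm aF(x)$, with an error $O(a^2)$ in the $C^1$ norm over the transition interval.

\step{5}{The cusp.}
Near the binding, $K'$ is $A_{1-a}\times\{p=0\}$. Stretching the collar of $B$ further, beyond all points of $K''$, applies a dilation $(\rho,z)\mapsto(\lambda\rho,\lambda^2z)$ to $A_{1-a}$. So we may assume that the isotopy $A^\nu$ given by Lemma~\ref{lem:cusp} takes place as close to the origin as we like, and that its contact Hamiltonian is as small as we like.

Let $\chi$ be a compactly supported function on $D$ with values in $[0,1]$, equal to $1$ on $\{|q|\leq C\}$. Over each $q\in D$, replace $A_{1-a}$ by $A^{\nu\chi(q)}$, and let the Legendrian condition determine $p$. This is a Legendrian isotopy of $K$ in $\mathcal N$, because it is embedded over each $q$ and no other part of $K$ comes near. At $\nu=1$, over $\{|q|\leq C\}$, the two sheets meet in a single cusp near $x=0$. Their slopes have opposite signs there.

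\step{6}{The double point.}
Consider the branch of $K'$ with $\tau>0$ in $\{s\leq e^{-2}\}$. On it $\vartheta/a=\mu-\mu'/\Lambda$, in terms of the unstretched variable $y$. For large $\Lambda$ this is positive, and it increases strictly through the interval $[2,4]$ while $s$ decreases. On that stretch $s\leq e^{-f(3)}$.

Fix a small function $H_0$ supported in $[2,4]$ with $H_0''<0$ on $(2,3]$. Let $H(\vartheta)$ be the odd function equal to $aH_0(\vartheta/a)$ for $\vartheta\geq0$. Apply to $K\cap\{s\leq e^{-2}\}$ the strict contact isotopy
\[
(z,s,\vartheta,q,p)\longmapsto(z-\nu H\chi,\ s+\nu H'\chi,\ \vartheta,\ q,\ p-\nu H\,d\chi),\qquad\nu\in[0,1].
\]
By Step 3 and \eqref{eq:angle}, it moves only the stretch just described and its mirror image. So it is an isotopy of $K$ in $\mathcal N$, and it stays in $\{s>-C\}$ if $H_0$ is small.

Over $\{|q|\leq C\}$ it adds $\vartheta H'-H$ to $Z$. At $\vartheta=3a$ the new value of $Z$ is at most
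\[
a\big(5e^{-f(3)}+3H_0'(3)-H_0(3)\big).
\]
This is negative for large $\Lambda$, since $(tH_0'-H_0)'=tH_0''<0$ on $(2,3]$. Up to that point $s$ still decreases strictly and $dZ=\vartheta\,ds$, so $Z$ decreases strictly. Hence the branch crosses its mirror image exactly once, transversely, before it reaches $\vartheta=3a$. It does not return to $\{\vartheta<3a\}$.

\step{7}{The loose chart.}
Let
\[
\mathcal B=\{-C<x<L+C,\ |\eta|<3a,\ |Z|<3a\max F\}.
\]
For small $a$, the set $\mathcal B\times V_C$ lies in the chart of Step 4. It meets $K'$ in $\kappa\times\{p=0\}$, where the front of $\kappa$ has one cusp and one double point. The two branches of $\kappa$ have slopes of opposite signs, except at the maximum of $F$. So $\kappa$ is a kink of action $2a\max F$.

No other point of $K$ lies in $\mathcal B\times V_C$. In $\{s\leq e^{-2}\}$, all other points have $|\vartheta|>3a$ by \eqref{eq:angle}. Elsewhere they have $|\tau|\geq d$ and lie over a compact subset of $(0,L)$ that is independent of $a$. Hence $K$ is loose for small $a$, and Theorem~\ref{thm:CMP} applies.
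\end{proof}

\section{Nonpositively curved pages imply overtwistedness}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. Give $\So$ the metric from the hypothesis. Let $\widetilde\Sigma$ be its universal cover, a Hadamard manifold, and let $\Gamma$ be the deck group.

\subsection{The walls}
Let $\gamma$ be a minimizing unit speed ray that goes out an end belonging to $B$, and let $\tg$ be a lift. For $g\neq1$, the distance from $\tg(t)$ to $g\tg(t')$ is at least $|t-t'|$, and it is also at least $2\inj(\gamma(t))-|t-t'|$. Hence
\begin{equation}\label{eq:inj}
\dist(\tg(t),g\tg)\geq\inj(\gamma(t))\qquad(g\neq1).
\end{equation}
Let $10r_1>0$ be the minimum of the injectivity radius.

Take $\Sigma_0$ and $\epsilon$ from Proposition~\ref{prop:criterion}, and choose $R>10r_1+4/\epsilon$. Then choose $\ell$ so that $\gamma(t)\notin\Sigma_0$ and $\inj(\gamma(t))>R+r_1+1$ for all $t\geq\ell$. Let
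\[
E=\{x:\ \dist(x,\tg(0))+\dist(x,\tg(\ell+1))\leq\ell+1+\epsilon'\},
\]
where $\epsilon'>0$ is so small that $E$ lies within distance $r_1$ of $\tg$. The Hessian of the distance from a point is positive definite on the tangent spaces of spheres. So $E$ is a convex body whose boundary is smooth, with positive definite second fundamental form. By \eqref{eq:inj}, distinct translates of $E$ are at least $8r_1$ apart.

Put $r=\dist(\cdot,E)$ and $r_g=r\circ g$. For $g\neq1$ define the \emph{wall}
\[
W_g=\{x\in\widetilde\Sigma:\ r(x)=r_g(x)\}\subset\{r\geq4r_1\}.
\]

\begin{lemma}\label{lem:walls}
We have $dr\neq dr_g$ along $W_g$. The function $r|_{W_g}$ has exactly one critical point $m_g$, which is a nondegenerate minimum.
\end{lemma}

\begin{proof}
If $dr=dr_g$ at a point of $W_g$, then the common backward gradient line ends at a point of $E\cap g^{-1}E$, which is empty. Since both covectors have unit length, the critical points of $r|_{W_g}$ are the points where $dr=-dr_g$. These are the midpoints of the shortest segments from $E$ to $g^{-1}E$. By strict convexity there is exactly one such segment. On $W_g$ we have $r=\frac12(r+r_g)$. The function on the right is critical at $m_g$ on all of $\widetilde\Sigma$, and its Hessian is positive definite on $\ker dr=T_{m_g}W_g$.
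\end{proof}

As $r$ is proper, $W_g$ is diffeomorphic to $\RR^{n-1}$, and the regular level sets of $r$ on it are spheres $S^{n-2}$. They are connected, because $n\geq3$.

Only finitely many walls meet $\{r\leq R+2\}$, and Lemma~\ref{lem:walls} is stable under $C^\infty$-small perturbations of $r$ supported in $\{3r_1\leq r\leq R+2\}$. By multijet transversality we make such a perturbation so that, in $\{r\leq R+1\}$, the following hold for all distinct $g,h\neq1$:
\begin{itemize}
\item the walls are in general position, and $m_g\notin W_h$;
\item $r$ is a Morse function on $W_g\cap W_h$.
\end{itemize}
From now on $r$ denotes the perturbed function.

\subsection{The height function}
A left-orderable group also has a right-invariant total order. Fix one on $\Gamma$. Let $g_1<\dots<g_J$ be the elements $g>1$ with $r(m_g)\leq R$, and abbreviate $W_j=W_{g_j}$ and $m_j=m_{g_j}$.

\begin{lemma}\label{lem:height}
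There is a smooth function $v$ on $\widetilde\Sigma$ with the following property. For each $j$, the function $\Delta_j=v\circ g_j-v$, restricted to $W_j$, vanishes transversely in $\{r\leq R\}$. Its zero set there contains $m_j$, and $r$ has no other critical point on this zero set.
\end{lemma}

\begin{proof}
\step{1}{Stacking the sheets.}
Choose an increasing injection $e\colon\Gamma\to\RR$ and a compactly supported function $\varrho\geq0$ with $\sum_k\varrho(k^{-1}x)=1$. Put $w(x)=\sum_ke(k)\varrho(k^{-1}x)$. Then $w(gx)=\sum_ke(gk)\varrho(k^{-1}x)$, so right-invariance gives
\[
w<w\circ g_1<\dots<w\circ g_J .
\]

\step{2}{Routing the rays.}
Let $T$ be the set of points that lie on at least two walls. We choose arcs $c_j\subset W_j$ from $m_j$ to the level $r=R+1$. Each $c_j$ is to be radial in a Morse chart at $m_j$, and $r$ is to increase along it with nonzero derivative away from $m_j$. We also require:
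\begin{enumerate}
\item[(a)] $c_j\cap W_i\subset c_i\setminus\{m_i\}$ whenever $i<j$;
\item[(b)] the set $T\cap(c_1\cup\dots\cup c_J)$ is finite, and $r$ is injective on it.
\end{enumerate}

We choose the arcs in \emph{decreasing} order. Suppose that $c_J,\dots,c_{i+1}$ have been chosen, and let $S_i=W_i\cap\bigcup_{j>i}c_j$. This is a finite subset of $T$. It does not contain $m_i$, and its points lie on distinct levels of $r$. Since the levels of $r$ on $W_i$ are connected, some increasing arc $c_i$ passes through all of $S_i$. The set $T\cap W_i$ is a finite union of hypersurfaces, on each of which $r$ is Morse. So after a generic perturbation that fixes $S_i$, the arc $c_i$ meets $T$ in a finite set, and its intersection points outside $S_i$ lie on distinct levels that have not been used before. This achieves (a) and (b).

We claim that
\begin{equation}\label{eq:disjoint}
g_ic_i\cap c_j=\emptyset\qquad\text{for all }i,j.
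\end{equation}
Indeed, suppose that $x\in c_i$ and $g_ix\in c_j$. Then $x$ lies on $W_{g_i}$ and $W_{g_jg_i}$, and $g_ix$ lies on $W_{g_j}$ and $W_{g_i^{-1}}$. As $g_i,g_j>1$, we have $g_jg_i\neq1$, so both points are in $T$. They lie on the same level, which contradicts (b).

By \eqref{eq:disjoint} there are neighborhoods $O_j$ of $c_j$ in $\widetilde\Sigma$ such that $g_iO_i\cap O_j=\emptyset$ for all $i,j$.

\step{3}{Raising the sheets along the rays.}
Choose smooth functions $M_j$ with $w\circ g_j<M_j<w\circ g_{j+1}$, where there is no upper bound for $j=J$. In \emph{increasing} order we define
\[
v_0=w,\qquad v_j=(1-\chi_j)\,v_{j-1}+\chi_jM_j,
\]
where $\chi_j\colon\widetilde\Sigma\to[0,1]$ is compactly supported in $O_j$. Whatever the $\chi_j$ are, we have $v_{j-1}\leq v_j$ and $v_{j-1}<w\circ g_j$. Therefore
\[
k_j=\frac{w\circ g_j-v_{j-1}}{M_j-v_{j-1}}
\]
takes values in $(0,1)$.

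Suppose that $\chi_i$ has been chosen for each $i<j$, and that it equals $1$ near $S_i$. Since $c_j\cap W_i\subset S_i$, we can shrink $O_j$ so that
\begin{equation}\label{eq:nested}
\chi_i=1\text{ on }\overline{O_j}\cap W_i\qquad(i<j).
\end{equation}
The Morse chart at $m_j$ and a gradient-like vector field tangent to $c_j$ give coordinates $\by=(y_1,\by')$ on $W_j\cap\{r\leq R+1\}$ in which $r=r(m_j)+|\by|^2$ and $c_j$ is the nonnegative $y_1$-axis. For large $\lambda$, the solid paraboloid
\[
\Pi_j=\{y_1\geq\lambda|\by'|^2\}
\]
lies in $O_j$. It contains $S_j$ in its interior. Its boundary $\{y_1=\lambda|\by'|^2\}$ passes through $m_j$, and $r$ has no other critical point on this boundary. Choose $\chi_j$ equal to $1$ near $S_j$, and such that on $W_j\cap\{r\leq R+1\}$ the function $\chi_j-k_j$ is positive inside $\Pi_j$, negative outside, and vanishes transversely on the boundary.

Put $v=v_J$, and consider $\Delta_j$ on $W_j\cap\{r\leq R+1\}$.
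\begin{itemize}
\item Outside $\supp\chi_j$, all $\chi_i$ with $i\geq j$ vanish by \eqref{eq:nested}. So $v=v_{j-1}<w\circ g_j\leq v\circ g_j$, and $\Delta_j>0$.
\item In $O_j$ we have $v\circ g_j=w\circ g_j$, because $g_jO_j$ misses every $O_i$. At points of $\overline{O_i}$ with $i>j$, we have $v\geq v_j=M_j$ by \eqref{eq:nested}, so $\Delta_j<0$.
\item At the remaining points of $O_j$ we have $v=v_j$, and so $\Delta_j=(M_j-v_{j-1})(k_j-\chi_j)$.
\end{itemize}
Hence $\Delta_j$ vanishes exactly on the boundary of $\Pi_j$, and it does so transversely.
\end{proof}

The conclusion of the lemma involves only the values of $v$ near the walls in $\{r\leq R\}$, since $g_jW_j=W_{g_j^{-1}}$. This part of the walls misses $\{r\leq r_1\}$. It also misses $\tg$: for $t\leq\ell$ we have $r(\tg(t))=0$, while for $t\geq\ell$ and $g\neq1$ we have
\begin{equation}\label{eq:isolated}
r(g\tg(t))>R
\end{equation}
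by \eqref{eq:inj}. After multiplying $v$ by a cutoff function, we may therefore assume that it vanishes near $\{r\leq r_1\}\cup\tg$.

\subsection{The isotopy}
Let $\zeta\colon[0,\infty)\to\RR$ be constant on $[0,r_1]$, with $0<\zeta'\leq1$ on $(r_1,\infty)$, and equal to the identity on $[2r_1,\infty)$. For $t\in[2r_1,R]$ put
\[
\phi_t=\frac{t-\zeta(r)}{R-\zeta(0)} .
\]
Let $K_t$ be the projection to $J^1\So$ of the saucer $K(\phi_t,\delta v)\subset J^1\widetilde\Sigma$.

\begin{lemma}\label{lem:embedded}
If $\delta>0$ is small enough, then $K_t$ is embedded for every $t\in[2r_1,R]$.
\end{lemma}

\begin{proof}
After rescaling $(P,u)$ and $\delta$, we may ignore the denominator of $\phi_t$. A double point of $K_t$ comes from parameters $(x,\sigma)$ and $(gx,\sigma')$ in \eqref{eq:saucer} with $g\neq1$. By exchanging them we may assume that $g>1$.

Suppose that there are double points for a sequence $\delta\to0$. Pass to a subsequence along which $g$ is constant and $t$, $x$, $\sigma$, $\sigma'$ converge. Comparing heights shows that $\sigma$ and $\sigma'$ have the same limit. So the limit $x_\infty$ of $x$ satisfies $\zeta(r)=\zeta(r_g)$, and it lies on $W_g\cap\{r\leq R\}$. Thus $g=g_j$ for some $j$. Write $\Delta=\Delta_j$. Near $x_\infty$ the equations of a double point are
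\begin{align}
\sigma'^2-\sigma^2&=r-r_g,\label{eq:d0}\\
\sigma^3-\sigma'^3&=\delta\Delta,\label{eq:d1}\\
\tfrac32(\sigma\,dr-\sigma'dr_g)&=-\delta\,d\Delta.\label{eq:d2}
\end{align}
Since $dr\neq dr_g$ at $x_\infty$, equation \eqref{eq:d2} forces $\sigma,\sigma'\to0$.

Suppose first that $x_\infty\neq m_j$. Then $dr$ and $dr_g$ are independent at $x_\infty$, so \eqref{eq:d2} gives $\sigma,\sigma'=O(\delta)$. Now \eqref{eq:d1} gives $\Delta(x_\infty)=0$, and \eqref{eq:d2} shows that $d\Delta$ is a linear combination of $dr$ and $dr_g$ at $x_\infty$. On $T_{x_\infty}W_j$ it is therefore a multiple of $dr$. This contradicts Lemma~\ref{lem:height}.

Now suppose that $x_\infty=m_j$. Take coordinates $(b,\by)$ centered at $m_j$, with $b=r-r_g$. By \eqref{eq:d0} we have $|b|\leq\sigma^2+\sigma'^2$. The $\by$-components of \eqref{eq:d2} read
\begin{equation}\label{eq:d3}
\tfrac32(\sigma-\sigma')\,\p_\by r=-\delta\,\p_\by\Delta .
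\end{equation}
At $m_j$ we have $\p_\by r=0$ and $\p_\by\Delta\neq0$. Hence $\sigma\neq\sigma'$, and $\delta/(\sigma-\sigma')\to0$. Since $\Delta(m_j)=0$, and $m_j$ is a nondegenerate minimum of $r|_{W_j}$, there is $c>0$ with
\[
\Delta=\by\cdot\p_\by\Delta+O(|\by|^2+|b|),\qquad
\by\cdot\p_\by r\geq c|\by|^2-O(|\by||b|).
\]
Divide \eqref{eq:d1} by $\sigma-\sigma'$ and use \eqref{eq:d3}. This gives
\[
\sigma^2+\sigma\sigma'+\sigma'^2=-\tfrac32\,\by\cdot\p_\by r+o(|\by|^2+|b|).
\]
Therefore
\[
\tfrac12(\sigma^2+\sigma'^2)+\tfrac32c|\by|^2\leq o(\sigma^2+\sigma'^2+|\by|^2).
\]
This is impossible, since $\sigma\neq\sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta$ small. Since $\phi_t\leq1$ and $v$ vanishes near $\{\phi_R=1\}=\{r\leq r_1\}$, we have $|u|\leq1$ on $K_t$. By the choice of $R$ we have $|P|<\epsilon$ on $K_t$. So Lemma~\ref{lem:embedded} gives a Legendrian isotopy in $\mathcal T$. The ball $\{r\leq2r_1\}$ embeds in $\So$, so $K_{2r_1}$ is a saucer in $J^1\So$.

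It remains to check that $K_R$ is exposed along $\gamma$ with length $\ell$. Along $\tg$, the function $r$ vanishes on $[0,\ell+1]$ and has positive derivative wherever it is positive. So there are tubular coordinates along $\tg$ in which $\phi_R$ depends only on $t$, near the set where it is nonnegative. As $v=0$ near $\tg$, this lift of the tube contributes the required $K'$. On the other lifts of a thin tube we have $r\geq8r_1$, so $|u|\leq1-d$ for some $d>0$. By \eqref{eq:isolated}, these lifts contribute nothing over $t\geq\ell$. Proposition~\ref{prop:criterion} now shows that $M$ is overtwisted.
\end{proof}

\section{Aspherical pages imply stable overtwistedness}\label{sec:stable}

The manifold $M\times T^*\RR^m$ contains $\mathcal N\times T^*\RR^m$. This is a translation invariant neighborhood of $N\times\RR^m$ in the model of Section~\ref{subsec:model} for the page $\Sigma\times\RR^m$. The proof of Proposition~\ref{prop:criterion} applies to this page, with the ray $\gamma\times\{0\}$ and with $\Sigma_0\times\RR^m$ in place of $\Sigma_0$. Indeed, Step 1 is carried out in $\Sigma$ and multiplied by the identity, and the other steps involve only the compact trace of the isotopy and the tube.

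\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $Q=\So\times\RR^2$, with a complete product metric. Its universal cover $\widetilde Q$ is contractible, simply connected at infinity, and of dimension at least 5. It is therefore diffeomorphic to $\RR^{n+2}$ \cite{Sta62}. Let $\gamma$ be a line of the collar of $B$, regarded as a ray in $Q$, and let $\tg$ be a lift. Take $\Sigma_0$ and $\epsilon$ as above, for $m=n+4$. Choose $\ell_0$ so that $\gamma([\ell_0,\infty))$ misses $\Sigma_0\times\RR^2$.

There is a compactly supported function $\phi_0\colon\widetilde Q\to[0,1]$ with $|d\phi_0|<\epsilon/5$ that equals $1$ exactly on a thin neighborhood of $\tg([0,\ell_0])$. Proper rays in $\RR^{n+2}$ are unknotted. So $\supp\phi_0$ lies in the interior of a closed ball that meets $\tg$ in an initial segment, with $\tg$ transverse to its boundary. Choose $\ell\geq\ell_0$ so that $\gamma([\ell,\infty))$ misses the projection of this ball. Push a thin finger out of the ball along $\tg$, as far as $\tg(\ell+2)$, and call the resulting ball $X$.

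Perturb $\phi_0$ slightly, and modify it in a thin neighborhood of $\tg([\ell_0,\infty))$. This yields a function $\phi\leq1$ with the following properties:
\begin{itemize}
\item $X=\{\phi\geq0\}$, and $0$ is a regular value of $\phi$;
\item $\{\phi=1\}$ is a thin neighborhood of $\tg([0,\ell+1])$;
\item near $\tg$, the function $\phi$ is as in Definition~\ref{def:exposed};
\item $|d\phi|<\epsilon/4$ on the part of $X$ over $\Sigma_0\times\RR^2$.
\end{itemize}
Choose a closed ball that is disjoint from its translates and whose interior contains $\{\phi=1\}\cup(\tg\cap X)$. Let $w\colon\widetilde Q\to\RR^{n+2}$ be a smooth map that vanishes on this ball and is injective and nonzero outside it. Then $w(gx)\neq w(x)$ for all $x$ and all $g\neq1$.

Let $k(\by)$ be a radial function on $\RR^{n+2}$ that vanishes near $0$, tends to infinity, has positive radial derivative wherever it is positive, and satisfies $|dk|<\epsilon/4$. Consider the saucer
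\begin{equation}\label{eq:susp}
K\big(\phi(x)-k(\by),\ \delta\,\by\cdot w(x)\big)\subset J^1(\widetilde Q\times\RR^{n+2}).
\end{equation}
We claim that its projection $K$ to $J^1(Q\times\RR^{n+2})$ is embedded. At a double point, the heights and the $\by$-slopes satisfy
\[
\sigma^3-\sigma'^3=\delta\,\by\cdot\big(w(gx)-w(x)\big),\qquad
-\tfrac32(\sigma-\sigma')\nabla k=\delta\big(w(gx)-w(x)\big).
\]
It follows that
\[
(\sigma-\sigma')\big(\sigma^2+\sigma\sigma'+\sigma'^2+\tfrac32\,\by\cdot\nabla k\big)=0 .
\]
Since $\by\cdot\nabla k\geq0$, this forces $\sigma=\sigma'$. Then $w(gx)=w(x)$, which is a contradiction.

For small $\delta$, the sphere $K$ lies in $\mathcal T$ and is exposed along $\gamma\times\{0\}$ with length $\ell$. The proof of embeddedness used nothing about $\phi$. So the projection of \eqref{eq:susp} stays embedded while we deform $\phi$ and shrink $X$ to a small ball, at which point it is a saucer. This isotopy need not lie in $\mathcal T$, but it does after $(P,u)$ has been scaled down, and the scaling is itself an isotopy of $K$ within $\mathcal T$. Proposition~\ref{prop:criterion} completes the proof.
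\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Three-dimensional pages}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
We check the hypotheses of Theorem~\ref{thm:main}. Since $\pi_2(\Sigma)=0$, the Poincar\'e conjecture shows that $\Sigma$ is irreducible. Its boundary is disconnected, so it is not a ball and has no spherical boundary component. Hence $b_1(\Sigma)>0$. A compact orientable irreducible 3-manifold with $b_1>0$ has left-orderable fundamental group \cite[Theorem 1.1]{BRW05}.

The metric comes from B.~Leeb's construction \cite{Lee95}. Cut $\Sigma$ along incompressible tori into Seifert pieces and atoroidal pieces. Each connected component of the union of the Seifert pieces is a graph manifold with nonempty boundary. It therefore has a nonpositively curved metric that is a flat product near the boundary \cite[Theorem 3.2]{Lee95}. By Thurston's hyperbolization theorem \cite{Kap01}, the interior of each remaining piece has a geometrically finite hyperbolic metric whose cusps correspond exactly to its boundary tori.

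As in \cite{Lee95}, each cusp can be replaced by a flat cylinder whose cross-section is any prescribed, sufficiently small flat torus. To do this, diagonalize the two flat metrics simultaneously and use
\[
dt^2+f_1(t)^2dx_1^2+f_2(t)^2dx_2^2,
\]
where each $f_i$ is convex and nonincreasing, equal to $e^{-t}$ at first, and eventually constant. This metric is nonpositively curved. After scaling down the graph manifold pieces, we can therefore glue all the pieces together.

On each torus of $\p\Sigma$, attach an end $dt^2+f(t)^2g_{\mathrm{flat}}$, where $f$ is convex, constant at first, and unbounded. We obtain a complete nonpositively curved metric on $\So$. The injectivity radius tends to infinity in these ends. It also does so in the other ends, which are funnels of geometrically finite hyperbolic manifolds without cusps of rank one. So Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Hyperbolic pages in every dimension}
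A compact hyperbolic manifold with totally geodesic boundary is convex cocompact and nonpositively curved, as one sees by attaching the ends $dt^2+\cosh^2t\;g_{\p\Sigma}$. Such manifolds with disconnected boundary and left-orderable fundamental group exist for every $n\geq3$.

Indeed, take a closed arithmetic hyperbolic $n$-manifold of simplest type. It has a finite cover that contains a two-sided nonseparating totally geodesic hypersurface \cite{Mil76} and whose fundamental group embeds in a right-angled Artin group \cite{BHW11}. This group is left-orderable, and so are its subgroups. Cutting along the hypersurface gives a page $\Sigma$ that is not a product. By Theorem~\ref{thm:main}, every neighborhood of every bLob with this page is overtwisted.

\end{document}
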